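\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\de}{\delta}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[Exceptional set estimates: a short proof]{A short proof of the exceptional set estimates for radial projections in $\R^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give one short proof of two theorems of Bright and Gan. Let $A\subset\R^n$ be a Borel set and let $k\in\{1,\dots,n-1\}$.

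\noindent
The first theorem, conjectured by Lund, Pham and Thu, says that if $\dim A\in(k,k+1]$ and $0<s<k$, then
\[
\dim\{y\notin A : \dim \pi_y(A)<s\}\le\max\{k+s-\dim A,0\}.
\]
The second, conjectured by Liu, says that if $\dim A\in(k-1,k]$, then
\[
\dim\{x\notin A : \dim \pi_x(A)<\dim A\}\le k.
\]
The proof alternates Kaufman's energy argument with an elementary second moment bound. It needs no Fourier analysis, no discretization of the sets, and no incidence or Furstenberg set theorem.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the set of points from which a subset of $\R^n$ looks smaller than it should.

For $V$ in the Grassmannian $G(m,n)$ of $m$-dimensional subspaces of $\R^n$, we write $\pi_V$ for the orthogonal projection onto $V$. The radial projection from a point $x\in\R^n$ is the map
\[
\pi_x:\R^n\setminus\{x\}\to\S^{n-1},\qquad \pi_x(y)=\frac{y-x}{|y-x|}.
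\]
Throughout, $\dim$ is Hausdorff dimension.

The model for the results below is the theory of orthogonal projections. By the theorems of Marstrand \cite{Mar} and Mattila \cite{Mat75}, a Borel set $A$ of dimension $\alpha$ satisfies $\dim\pi_V(A)=\min\{m,\alpha\}$ for almost every $V\in G(m,n)$. For $0\le s<\min\{m,\alpha\}$, the set of $V$ with $\dim\pi_V(A)<s$ has dimension at most
\begin{enumerate}[label=(\roman*)]
\item $\max\{m(n-m)+s-\alpha,0\}$ \quad (the Falconer-type bound \cite{Fal,PS}),
\item $m(n-m-1)+s$ \quad (the Kaufman-type bound \cite{Kau,Mat75}).
\end{enumerate}

For radial projections, Bright and Gan \cite{BG} established the following two theorems. Our purpose is to give a simpler proof of both.

\begin{theorem}\label{thm:LPT}
Let $k\in\{1,\dots,n-1\}$, and let $A\subset\R^n$ be a Borel set of dimension $\alpha\in(k,k+1]$. For $0<s<k$, the set
\[
E_s(A):=\{y\in\R^n\setminus A : \dim\pi_y(A)<s\}
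\]
satisfies
\[
\dim E_s(A)\le\max\{k+s-\alpha,0\}.
\]
\end{theorem}

\begin{theorem}\label{thm:Liu}
Let $k\in\{1,\dots,n-1\}$, and let $A\subset\R^n$ be a Borel set of dimension $\alpha\in(k-1,k]$. The set
\[
E(A):=\{x\in\R^n\setminus A : \dim\pi_x(A)<\alpha\}
\]
satisfies
\[
\dim E(A)\le k.
\]
\end{theorem}

Bounded subsets of a $k$-plane show that the bound in Theorem \ref{thm:Liu} cannot be lowered. Theorem \ref{thm:LPT} was conjectured by Lund, Pham and Thu \cite{LPT}, and Theorem \ref{thm:Liu} by Liu \cite{Liu}.

Several proofs are known. The planar case is due to Orponen and Shmerkin \cite{OS}, who used an incidence theorem of Fu and Ren \cite{FR}. Bright and Gan pass to $(\de,s)$-sets and apply the high-low method twice to obtain Theorem \ref{thm:LPT}. A separate incidence argument then gives Theorem \ref{thm:Liu}. Orponen, Shmerkin and Wang \cite{OSW} prove the planar case of Theorem \ref{thm:LPT} by a bootstrapping argument built on the Fu--Ren theorem and a Furstenberg set estimate, and they deduce both theorems in $\R^n$ from planar statements by integral geometry. Bright, Fu and Ren \cite{BFR} give two proofs of a variant of Theorem \ref{thm:LPT}. The short one quotes Theorem \ref{thm:LPT}, and the other extends the incidence and Furstenberg estimates of \cite{OSW} to $\R^n$. There are also stronger theorems, due to Ren \cite{Ren} and, in the plane, to Cs\"ornyei and Stull \cite{CS}. These rest on deeper results about Furstenberg sets.

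Here is the idea of our proof. Take measures $\mu$ and $\nu$ of dimensions $a>k$ and $t<k$, and join a $\mu$-random point to a $\nu$-random point by a line. Call either measure \emph{$u$-thin} if, almost surely, it gives mass $O(r^u)$ to the $r$-neighborhood of this line. We prove two implications:
\begin{align*}
\mu \text{ is $u$-thin}&\ \Longrightarrow\ \nu\text{ is $v$-thin}, &&\text{if } v<u \text{ and } v\le t;\\
\nu \text{ is $v$-thin}&\ \Longrightarrow\ \mu\text{ is $(v+a-k)$-thin}, &&\text{if } v+a-k<k.
\end{align*}
These are Propositions \ref{prop:K} and \ref{prop:F}. The first loses arbitrarily little and the second gains $a-k$. Starting from the trivial exponent $0$, we can therefore alternate them until $\nu$ is $t$-thin and $\mu$ is $(t+a-k)$-thin, provided that $t+a-k<k$. The conclusion about $\mu$ gives Theorem \ref{thm:LPT}, and the conclusion about $\nu$ gives Theorem \ref{thm:Liu}. The only results we quote are the two textbook facts in Lemmas \ref{lem:frostman} and \ref{lem:proj}.

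Many of the ingredients come from earlier work. Thin tubes, and the scheme of improving their exponent step by step, are due to Shmerkin and Wang \cite{SW} and were developed in \cite{OSW}; the two exponents of a line are also played against each other in \cite{CS}. Proposition \ref{prop:K} is Kaufman's argument \cite{Kau}. It is a continuous form of the swapping trick, originating in \cite{Liu}, by which \cite{OS} and \cite{BG} deduce Theorem \ref{thm:Liu}. The closest precedent for Proposition \ref{prop:F} is \cite[Section 3]{Liu}, where an $L^2$ argument produces the same shift $a-k$ in the range $a<k$, so that it is a loss. Lemma \ref{lem:L2} is a version of the classical $L^2$ smoothing of the X-ray transform, which Orponen \cite{Orp} applied to radial slices. The difference of two scales in that lemma plays the part of the high-low decomposition of \cite{GSW}. The reduction to $\R^{k+1}$ by a generic projection is used in \cite{DIOWZ,BG,OSW}. What appears to be new is the direct proof of a gain in Proposition \ref{prop:F}, and the observation that this gain and Kaufman's argument are all that the two theorems require.

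Section \ref{sec:falconer} contains the two propositions and the proof of Theorem \ref{thm:LPT}. Theorem \ref{thm:Liu} is deduced in Section \ref{sec:liu}.

\subsection{Notation}
The letters $\mu,\nu$ always denote compactly supported Borel probability measures, which we simply call \emph{measures}. We write $X\lesssim Y$ if $X\le CY$, where $C$ depends only on the dimension, the exponents in question, and the constant $K$ that appears in Lemma \ref{lem:L2}. For $a>0$, the $a$-energy of $\mu$ is
\[
I_a(\mu)=\iint|x-x'|^{-a}\,d\mu(x)\,d\mu(x').
\]
If $I_a(\mu)<\infty$, then $\mu$ has no atoms and $I_b(\mu)<\infty$ for $0<b\le a$.

\begin{lemma}[Frostman]\label{lem:frostman}
If $Z\subset\R^n$ is Borel and $0<a<\dim Z$, then there is a measure $\mu$ with $\supp\mu\subset Z$ and $I_a(\mu)<\infty$.
\end{lemma}
\begin{proof}
This is in \cite[Chapter 8]{Mat95}.
\end{proof}

\begin{lemma}\label{lem:proj}
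Let $0<a<m\le n$, and let $\mu$ be a measure on $\R^n$ with $I_a(\mu)<\infty$. Then the image measure $\pi_V\mu$ has finite $a$-energy for almost every $V\in G(m,n)$.
\end{lemma}
\begin{proof}
Apply Fubini's theorem and the bound $\int|\pi_V z|^{-a}\,dV\lesssim|z|^{-a}$ of \cite[Corollary 3.12]{Mat95}.
\end{proof}

\subsection{Lines and thin tubes}
For $x\ne y$, let $\ell_{x,y}$ be the line through $x$ and $y$. The tube $T_r(\ell)$ is the closed $r$-neighborhood of the line $\ell$. For $u\ge0$, put
\[
M_u\mu(\ell)=\sup_{r>0}\frac{\mu(T_r(\ell))}{r^u}.
\]
The supremum may be taken over rational $r$, so $M_u\mu(\ell_{x,y})$ is a Borel function of $(x,y)$.

\begin{definition}\label{def:thin}
Fix a pair of measures $\mu,\nu$ without atoms. We say that $\mu$ is \emph{$u$-thin} if $M_u\mu(\ell_{x,y})<\infty$ for $\mu\times\nu$-almost every $(x,y)$. In the same way, $\nu$ is \emph{$v$-thin} if $M_v\nu(\ell_{x,y})<\infty$ for $\mu\times\nu$-almost every $(x,y)$.
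\end{definition}

Both measures are always $0$-thin. Dilations preserve thinness and finiteness of energy. Hence, whenever a pair $\mu,\nu$ is given, we may and do assume that both are supported in
\[
B:=\{z:|z|\le1/2\},
\]
a ball of diameter $1$.

In $\R^{k+1}$ we also need a measure and a metric on the space of lines. We integrate over lines by the rule
\[
\int f(\ell)\,d\ell=\int_{\S^k}\int_{\theta^\perp}f(b+\R\theta)\,db\,d\theta,
\]
and we set
\[
d(\ell,\ell')=\sup_{z\in B}|\dist(z,\ell)-\dist(z,\ell')|.
\]
It is immediate that
\begin{equation}\label{eq:nest}
d(\ell,\ell')\le\de\quad\Longrightarrow\quad B\cap T_r(\ell)\subset T_{r+\de}(\ell')\quad\text{for all }r\ge0.
\end{equation}
Moreover, if $\ell$ meets $B$ and $0<\de\le1$, then
\begin{equation}\label{eq:ball}
\int_{\{\ell'\,:\,d(\ell,\ell')\le\de\}}d\ell'\gtrsim\de^{2k}.
\end{equation}
To see this, write $\ell=p+\R\theta$ with $p\in B$, so that $\dist(z,\ell)=|(z-p)\wedge\theta|$. Every line $p+b+\R\theta'$ with $|\theta'-\theta|\le\de/2$, $b\perp\theta'$ and $|b|\le\de/2$ is then within distance $\de$ of $\ell$.

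\section{The Falconer-type estimate for radial projections}\label{sec:falconer}

The goal of this section is Theorem \ref{thm:LPT}. We begin with two lemmas that link sets to measures. For a compact set $X\subset\R^n$ and $s>0$, let
\[
Z_s(X):=\{y\in\R^n\setminus X:\cH^s(\pi_y(X))=0\}.
\]

\begin{lemma}\label{lem:borel}
The set $Z_s(X)$ is Borel.
\end{lemma}
\begin{proof}
Let $O_m$ be the set of $y\notin X$ such that $\pi_y(X)$ is covered by open sets $U_i$ with $\sum_i(\diam U_i)^s<1/m$. As $X$ is compact, a cover that works for $y$ works for all points near $y$. So $O_m$ is open, and $Z_s(X)=\bigcap_{m\ge1}O_m$.
\end{proof}

\begin{lemma}\label{lem:caps}
Let $\mu,\nu$ be measures on $B\subset\R^n$ without atoms, and let $u>0$. For $y\in B$ and $N\in\mathbb N$, put
\[
G_{y,N}=\{x\in B\setminus\{y\}:M_u\mu(\ell_{x,y})\le N\}.
\]
\begin{enumerate}[label=\textup{(\roman*)}]
\item Every closed set $U\subset\S^{n-1}$ satisfies $\mu(G_{y,N}\cap\pi_y^{-1}(U))\le N(\diam U)^u$.
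\item If $\mu$ is $u$-thin, then $\cH^u(\pi_y(\supp\mu\setminus\{y\}))>0$ for $\nu$-almost every $y$. In particular, $\nu(Z_u(\supp\mu))=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Suppose that $G_{y,N}\cap\pi_y^{-1}(U)$ contains a point $x_0$, and let $r>\diam U$. Any point $x$ of this set is within $|x-y|r\le r$ of the point $y+|x-y|\pi_y(x_0)$ of $\ell_{x_0,y}$. So the set lies in $T_r(\ell_{x_0,y})$, which has mass at most $Nr^u$. Now let $r\to\diam U$.

(ii) By Fubini's theorem, for $\nu$-almost every $y$ there is an $N$ with $\mu(G_{y,N})>0$. By (i), every countable cover of $\pi_y(\supp\mu\setminus\{y\})$ by closed sets $U_i$ has $\sum_i(\diam U_i)^u\ge\mu(G_{y,N})/N$.
\end{proof}

Both main theorems will follow from the next statement about measures.

\begin{theorem}\label{thm:thin}
Let $k\in\{1,\dots,n-1\}$, $a\in(k,k+1)$ and $t>0$, and suppose that $s:=t+a-k<k$. Let $\mu,\nu$ be measures on $\R^n$ with $I_a(\mu)<\infty$ and $I_t(\nu)<\infty$. Then $\mu$ is $s$-thin and $\nu$ is $t$-thin.
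\end{theorem}

\begin{proof}[Proof that Theorem \ref{thm:thin} implies Theorem \ref{thm:LPT}]
Take any $t$ with
\[
\max\{k+s-\alpha,0\}<t<s.
\]
Such $t$ exist because $\alpha>k$ and $s>0$. The number $a=k+s-t$ lies in $(k,\alpha)\subset(k,k+1)$, so Lemma \ref{lem:frostman} gives a measure $\mu$ with $X:=\supp\mu\subset A$ and $I_a(\mu)<\infty$. Clearly $E_s(A)\subset Z_s(X)$.

Suppose that $\dim Z_s(X)>t$. By Lemmas \ref{lem:borel} and \ref{lem:frostman}, the set $Z_s(X)$ supports a measure $\nu$ with $I_t(\nu)<\infty$. Theorem \ref{thm:thin} shows that $\mu$ is $s$-thin, and then Lemma \ref{lem:caps}(ii) gives $\nu(Z_s(X))=0$, which is absurd. Hence $\dim E_s(A)\le t$. We finish by letting $t$ decrease to $\max\{k+s-\alpha,0\}$.
\end{proof}

The proof of Theorem \ref{thm:thin} rests on two propositions. The first passes thinness from $\mu$ to $\nu$.

\begin{proposition}\label{prop:K}
Let $\mu,\nu$ be measures on $B\subset\R^n$ without atoms. Let $0<v<u$, and suppose that $I_v(\nu)<\infty$. If $\mu$ is $u$-thin, then $\nu$ is $v$-thin.
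\end{proposition}
\begin{proof}
Fix $N$ and distinct points $y,y'\in B$. For $\theta\in\S^{n-1}$, let $g(\theta)$ be the sine of the angle between $\theta$ and $y'-y$, so that
\[
\dist(y',\ell_{x,y})=|y-y'|\,g(\pi_y(x)).
\]
For $0<r\le1$, the set $\{g\le r\}$ is the union of two caps of diameter $2r$. By Lemma \ref{lem:caps}(i),
\[
\mu(\{x\in G_{y,N}:g(\pi_y(x))\le r\})\lesssim Nr^u.
\]
Summing over $r=2^{-i}$ and using $v<u$, we get
\[
\int_{G_{y,N}}\dist(y',\ell_{x,y})^{-v}\,d\mu(x)\lesssim N|y-y'|^{-v}\sum_{i\ge0}2^{i(v-u)}\lesssim N|y-y'|^{-v}.
\]
Every line $\ell$ satisfies $M_v\nu(\ell)\le\int\dist(y',\ell)^{-v}\,d\nu(y')$, by Chebyshev's inequality. Integrating the last display in $y'$ and $y$ therefore gives
\[
\int\!\!\int_{G_{y,N}}M_v\nu(\ell_{x,y})\,d\mu(x)\,d\nu(y)\lesssim N I_v(\nu)<\infty.
\]
Since $\mu$ is $u$-thin, almost every pair $(x,y)$ has $x\in G_{y,N}$ for some $N$. So $M_v\nu(\ell_{x,y})$ is finite almost everywhere.
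\end{proof}

The second proposition passes thinness back from $\nu$ to $\mu$, and improves the exponent.

\begin{proposition}\label{prop:F}
Let $\mu,\nu$ be measures on $B\subset\R^{k+1}$ without atoms, and suppose that $I_a(\mu)<\infty$ for some $a\in(k,k+1)$. Let $v\ge0$ satisfy $u:=v+a-k<k$. If $\nu$ is $v$-thin, then $\mu$ is $u$-thin.
\end{proposition}

Its proof uses a second moment bound. The function $f_j$ below compares the mass of a tube with the share it would receive if the mass of a wider tube were spread evenly.

\begin{lemma}\label{lem:L2}
Let $\mu$ be a measure on $\R^{k+1}$ with $I_a(\mu)<\infty$, where $0<a<k+1$. Let $K\ge4$ and $\de_j=K^{-j}$, and define
\[
f_j(\ell)=\mu(T_{2\de_j}(\ell))-(4/K)^k\,\mu(T_{K\de_j/2}(\ell)).
\]
Then
\[
\sum_{j\ge1}\de_j^{-k-a}\int f_j(\ell)^2\,d\ell\lesssim I_a(\mu).
\]
\end{lemma}
\begin{proof}
Fix $j$ and write $\de=\de_j$. On $\R^k$, let
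\[
\phi=\mathbf 1_{\{|w|\le2\de\}}-(4/K)^k\,\mathbf 1_{\{|w|\le K\de/2\}},\qquad\Phi=\phi*\phi.
\]
We have $\int\phi=0$, and so $\int\Phi=0$. Also $|\Phi|\lesssim\de^k$, and $\Phi(w)=0$ for $|w|>K\de$. Both functions are radial, so they make sense on any $k$-dimensional subspace. For $b\in\theta^\perp$ we have $f_j(b+\R\theta)=\int\phi(\pi_{\theta^\perp}x-b)\,d\mu(x)$. Expanding the square gives
\begin{equation}\label{eq:expand}
\int f_j^2\,d\ell=\iint J_j(x-x')\,d\mu(x)\,d\mu(x'),\qquad J_j(z):=\int_{\S^k}\Phi(\pi_{\theta^\perp}z)\,d\theta.
\end{equation}

Trivially $|J_j(z)|\lesssim\de^k$. Suppose now that $\rho:=|z|\ge2K\de$. We parametrize each of the two hemispheres with poles $\pm z/\rho$ by $w=\pi_{z^\perp}\theta$, which ranges over the unit ball of $z^\perp\cong\R^k$. Since $|\pi_{\theta^\perp}z|=\rho|w|$, we have
\[
J_j(z)=2\int_{|w|\le K\de/\rho}\frac{\Phi(\rho w)}{\sqrt{1-|w|^2}}\,dw.
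\]
Here $|w|\le1/2$, so $(1-|w|^2)^{-1/2}=1+O(|w|^2)$. The term $1$ contributes nothing because $\int\Phi=0$, and the error term contributes $O(\de^k(\de/\rho)^{k+2})$. Thus, for every $z\ne0$,
\[
\sum_{j\ge1}\de_j^{-k-a}|J_j(z)|\lesssim\sum_{j\ge1}\de_j^{-a}\min\Big\{1,\Big(\frac{\de_j}{|z|}\Big)^{k+2}\Big\}\lesssim|z|^{-a}.
\]
In the last step we summed two geometric series, over $\de_j\ge|z|$ and over $\de_j<|z|$. The lemma now follows from \eqref{eq:expand}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:F}]
Since $u<k$, we can fix $K\ge4$ with $4^kK^{u-k}\le1/2$. Let $\de_j$ and $f_j$ be as in Lemma \ref{lem:L2}. For $j\ge1$, let $\cL_j$ be the set of lines $\ell$ that meet $B$ and satisfy
\begin{align}
\mu(T_{K\de_j}(\ell))&\le K^u\,\mu(T_{\de_j}(\ell)),\label{eq:record}\\
\nu(T_{\de_j}(\ell))&\le\de_j^{k-a}\,\mu(T_{\de_j}(\ell)).\label{eq:compare}
\end{align}

Suppose that $\ell$ meets $B$, and that $M_v\nu(\ell)<\infty$ while $M_u\mu(\ell)=\infty$. Then the sequence $c_j=\de_j^{-u}\mu(T_{\de_j}(\ell))$ is unbounded. Looking at the indices where it sets a new record, we find infinitely many $j$ with
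\[
c_j\ge c_{j-1}\qquad\text{and}\qquad c_j\ge M_v\nu(\ell).
\]
The first inequality is \eqref{eq:record}. The second implies \eqref{eq:compare}, because $v-u=k-a$. So $\ell$ belongs to infinitely many $\cL_j$. As $\nu$ is $v$-thin, the Borel--Cantelli lemma reduces the proposition to the claim that
\begin{equation}\label{eq:BC}
\sum_{j\ge1}p_j<\infty,\qquad\text{where }p_j:=(\mu\times\nu)(\{(x,y):\ell_{x,y}\in\cL_j\}).
\end{equation}

Fix $j$ and write $\de=\de_j$. Choose a maximal family $\{\ell_i\}\subset\cL_j$ with mutual distances greater than $\de$. The balls $D_i=\{\ell:d(\ell,\ell_i)\le\de/2\}$ are disjoint, and each has measure $\gtrsim\de^{2k}$ by \eqref{eq:ball}. They consist of lines meeting the closed unit ball, so the family is finite.

If $x,y\in B$ and $\ell_{x,y}\in\cL_j$, then $d(\ell_{x,y},\ell_i)\le\de$ for some $i$. By \eqref{eq:nest}, both $x$ and $y$ lie in $T_\de(\ell_i)$. Using \eqref{eq:compare}, we obtain
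\begin{equation}\label{eq:pairs}
p_j\le\sum_i\mu(T_\de(\ell_i))\,\nu(T_\de(\ell_i))\le\de^{k-a}\sum_i\mu(T_\de(\ell_i))^2.
\end{equation}
On the other hand, \eqref{eq:nest} and \eqref{eq:record} show that every $\ell\in D_i$ satisfies
\[
f_j(\ell)\ge\mu(T_\de(\ell_i))-(4/K)^k\mu(T_{K\de}(\ell_i))\ge\tfrac12\,\mu(T_\de(\ell_i)).
\]
We square this and integrate over the disjoint balls $D_i$ to get
\[
\de^{2k}\sum_i\mu(T_\de(\ell_i))^2\lesssim\int f_j^2\,d\ell.
\]
Together with \eqref{eq:pairs}, this gives $p_j\lesssim\de_j^{-k-a}\int f_j^2\,d\ell$. So \eqref{eq:BC} follows from Lemma \ref{lem:L2}.
\end{proof}

It remains to alternate the two propositions.

\begin{proof}[Proof of Theorem \ref{thm:thin}]
Suppose first that $n=k+1$. Choose
\[
0=v_0<v_1<\dots<v_m=t\qquad\text{with } v_{i+1}<v_i+a-k.
\]
The measure $\nu$ is $v_0$-thin. Suppose that it is $v_i$-thin. Since $v_i+a-k\le s<k$, Proposition \ref{prop:F} shows that $\mu$ is $(v_i+a-k)$-thin. If $i<m$, then $I_{v_{i+1}}(\nu)<\infty$, and Proposition \ref{prop:K} shows that $\nu$ is $v_{i+1}$-thin. By induction, $\nu$ is $t$-thin and $\mu$ is $s$-thin.

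Now let $n>k+1$. Both $a$ and $t$ are less than $k+1$. By Lemma \ref{lem:proj}, there is a $V\in G(k+1,n)$ such that $\mu'=\pi_V\mu$ and $\nu'=\pi_V\nu$ satisfy $I_a(\mu')<\infty$ and $I_t(\nu')<\infty$. Since $\mu'$ has no atoms, the line $\ell'=\ell_{\pi_Vx,\pi_Vy}\subset V$ is defined for $\mu\times\nu$-almost every $(x,y)$. The map $\pi_V$ sends $T_r(\ell_{x,y})$ into $T_r(\ell')$, so
\[
M_s\mu(\ell_{x,y})\le M_s\mu'(\ell')\qquad\text{and}\qquad M_t\nu(\ell_{x,y})\le M_t\nu'(\ell').
\]
By the first case, applied in $V$, both right-hand sides are finite almost everywhere.
\end{proof}

\begin{remark}
We never assumed that $\mu$ and $\nu$ have disjoint supports. Hence Theorem \ref{thm:thin} and Lemmas \ref{lem:frostman} and \ref{lem:caps}(ii) also give the form of the estimate in \cite{BFR}: if $A,Y\subset\R^n$ are Borel, $\dim A\in(k,k+1]$ and $\dim Y>0$, then
\[
\sup_{y\in Y}\dim\pi_y(A\setminus\{y\})\ge\min\{\dim A+\dim Y-k,\,k\}.
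\]
\end{remark}

\section{Liu's conjecture}\label{sec:liu}

So far we have used Theorem \ref{thm:thin} only for its conclusion about $\mu$. Theorem \ref{thm:Liu} comes from the conclusion about $\nu$. This time the measure of larger dimension is placed on the exceptional set.

\begin{proposition}\label{prop:Liu}
Let $k\in\{1,\dots,n-1\}$ and $0<t<k$. If $\nu$ is a measure on $\R^n$ with $I_t(\nu)<\infty$, then $\dim Z_t(\supp\nu)\le k$.
\end{proposition}

\begin{proof}[Proof that Proposition \ref{prop:Liu} implies Theorem \ref{thm:Liu}]
For each rational $t\in(0,\alpha)$, Lemma \ref{lem:frostman} gives a measure $\nu_t$ with $\supp\nu_t\subset A$ and $I_t(\nu_t)<\infty$. If $x\in E(A)$, then $\dim\pi_x(A)<t$ for one of these $t$, and so $x\in Z_t(\supp\nu_t)$. Since $t<\alpha\le k$, the proposition shows that $E(A)$ is covered by countably many sets of dimension at most $k$.
\end{proof}

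\begin{proof}[Proof of Proposition \ref{prop:Liu}]
Write $Z=Z_t(\supp\nu)$, and suppose that $\dim Z>k$. Choose $a$ with
\[
k<a<\min\{\dim Z,\ k+1,\ 2k-t\}.
\]
By Lemmas \ref{lem:borel} and \ref{lem:frostman}, the set $Z$ supports a measure $\mu$ with $I_a(\mu)<\infty$. Since $t+a-k<k$, Theorem \ref{thm:thin} shows that $\nu$ is $t$-thin. Lemma \ref{lem:caps}(ii), with $\mu$ and $\nu$ interchanged, then gives $\mu(Z)=0$. This is a contradiction.
\end{proof}

\end{document}
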